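\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\P{\mathbb P}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cR{\mathcal R}\def\cX{\mathcal X}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\ve{\varepsilon}
\newcommand{\git}{/\!\!/}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sk}{Sk}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\ord}{ord}
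\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On toric boundaries and dual complexes\\ of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani and Frohman compactified the relative $\SL(2,\C)$-character varieties of a punctured surface by toric varieties whose moment polytopes form a sphere. We prove that for every log Calabi--Yau compactification with toric boundary, the moment polytope complex is PL homeomorphic to the dual complex. No toroidal structure is assumed, and the main tool is a splitting theorem for dual complexes. We also show that an affine log Calabi--Yau variety has such a compactification exactly when its boundary is maximal. Together with work of Huang and Su, this gives toric boundaries for the normalized character varieties of all connected reductive groups, on closed surfaces of genus at least two and on punctured surfaces with generic eigenvalues and arbitrary Jordan types. The moment polytope complex is a PL sphere in the closed case. In the punctured case it can be a real projective space.
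\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Sigma_{g,n}$ be a surface of genus $g$ with $n\geq 0$ punctures, and let $G$ be a nontrivial connected complex reductive group. The $G$-character variety of $\Sigma_{g,n}$ is
$$
\cR_{g,n}(G)=\Hom\big(\pi_1(\Sigma_{g,n}),G\big)\git G.
$$
For $n>0$, the monodromies around the punctures give a map
$$
\Pi_{g,n}\colon \cR_{g,n}(G)\longrightarrow (G\git G)^n.
$$
A \textbf{relative} character variety is obtained by confining each of these monodromies to the closure of a conjugacy class. The reduced fibers of $\Pi_{g,n}$ correspond to regular classes. This paper is about compactifying such varieties by unions of toric varieties, and about the topology that such a boundary records.

\subsection{Toric boundaries and the main results}

The geometric P=W conjecture of \cite{KNPS}, in the refined form of \cite{MMS}, predicts that a character variety has a log Calabi--Yau (log CY) compactification whose dual complex is a sphere. With this motivation, Farajzadeh-Tehrani and Frohman \cite[Thms.~1.6--1.7]{FF} used ideal triangulations to compactify the fibers of $\Pi_{g,n}$ for $G=\SL(2,\C)$. Their boundary is a union of toric varieties, and its moment polytopes form a sphere.

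Analogous spheres have since been found for closed surfaces and $\SL(2,\C)$ by Ayilliath-Kutteri, Farajzadeh-Tehrani and Frohman \cite{AFF}, for punctured surfaces and $\SL(3,\C)$ by Kim \cite{Kim}, and for the fibers of $\Pi_{g,n}$ and all simply connected semisimple groups by Su \cite[Thm.~D]{Su}. Arg\"uz and Bousseau \cite{AB} showed that the $\SL(2,\C)$ compactifications are log canonical and log CY. In a separate development, Su \cite[Thm.~A]{Su} and Huang--Su \cite{HS1,HS2} constructed log CY compactifications for general groups and studied their dual complexes.

These works leave two questions. First, are there toric boundaries for closed surfaces in higher rank, or for non-regular classes? Second, is the sphere of moment polytopes the sphere of the conjecture? The dual complex is defined on a divisorial log terminal (dlt) model, and the compactifications above need not be dlt; the comparison is explicitly left aside in \cite{Su}. We answer both questions for arbitrary affine log CY varieties.

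\begin{definition}\label{CY_dfn}
Let $U$ be a normal affine variety of dimension $d>0$ with klt singularities. A \textbf{log CY compactification} of $U$ is a projective log canonical (lc) pair $(X,D)$ with $D$ reduced, $X-D=U$, and $K_X+D\sim_\Q 0$. If one exists, we call $U$ an \textbf{affine log CY variety}. Its \textbf{dual complex} $\cD(U)$ is that of a dlt modification of $(X,D)$; up to piecewise-linear (PL) homeomorphism it depends only on $U$. We say $U$ has \textbf{maximal boundary} if $\dim\cD(U)=d-1$.
\end{definition}

\begin{definition}\label{toric_dfn}
A log CY compactification $(X,D)$ has \textbf{toric boundary} if $D$ is the support of an effective ample divisor and
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item the components of $D$ are toric varieties, and any nonempty intersection of components is an orbit closure in each of them;
\item the lc centers of $(X,D)$ lying in a component are exactly its orbit closures.
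\end{enumerate}
We call these orbit closures the \textbf{toric strata}. Gluing their moment polytopes along faces gives the \textbf{moment polytope complex} $P_D$.
\end{definition}

Condition (1) is \cite[Dfn.~1.4]{FF}; as in \cite{CLS}, we do not require toric varieties to be normal. Condition (2) is automatic in the setting of \cite{FF}; see Lemma~\ref{auto_lmm}.

\begin{theorem}(Existence)\label{exist_th}
An affine log CY variety has a log CY compactification with toric boundary if and only if it has maximal boundary.
\end{theorem}

\begin{theorem}(Comparison)\label{compare_th}
For every log CY compactification $(X,D)$ of $U$ with toric boundary, the moment polytope complex $P_D$ is PL homeomorphic to $\cD(U)$.
\end{theorem}

Theorem~\ref{compare_th} is our main result. For a toroidal pair it is the duality between the faces of a cone and those of its dual, familiar from \cite{GS}. In general, no toroidal compactification with toric boundary exists; see Example~\ref{nontoroidal_ex}.

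\subsection{Consequences for character varieties}

The next three statements combine Theorems~\ref{exist_th} and~\ref{compare_th} with results of \cite{AB,Su,HS1,HS2}, which we recall in Section~\ref{char_sec}.

\begin{theorem}(Closed surfaces)\label{closed_th}
Let $g\geq2$. Let $U$ be a connected component of the normalization of $\cR_{g,0}(G)$, or a twisted $\SL(N,\C)$- or $\GL(N,\C)$-character variety of $\Sigma_{g,0}$ of any degree, with $N\geq 2$. Then $U$ has a log CY compactification with toric boundary. The moment polytope complex of every such compactification is a PL sphere.
\end{theorem}

\begin{theorem}(Punctured surfaces)\label{punct_th}
Let $n>0$, and fix conjugacy classes of arbitrary Jordan types whose semisimple parts are generic in the sense of Section~\ref{char_sec}. Let $U$ be a component of dimension $d>0$ of the normalized relative character variety. Then $U$ has a log CY compactification with toric boundary, and $P_D$ has the homotopy type of a finite quotient of $S^{d-1}$. For every $a\geq1$, there is such a $U$ for which every log CY compactification with toric boundary has $P_D$ PL homeomorphic to $\R\P^{4a-1}$.
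\end{theorem}

Thus the toric boundary of \cite{FF} persists for all groups and Jordan types, while the sphere does not. Theorem~\ref{compare_th} can also be used in the opposite direction.

\begin{theorem}(Ideal triangulations)\label{tri_th}
Let $G$ be simply connected and semisimple, $n>0$, and $2g+n\geq3$. Let $U$ be a positive-dimensional fiber of $\Pi_{g,n}$ with klt singularities, for instance a generic fiber. Then $\cD(U)$ is PL homeomorphic to the moment polytope complex that \cite{FF} (for $\SL(2,\C)$) or \cite{Su} attaches to any ideal triangulation. In particular, $\cD(U)$ is a PL sphere.
\end{theorem}

\begin{remark}
The compactifications of \cite{FF} and \cite[Thm.~D]{Su} are explicit, have normal boundary components, and are uniform over the base of $\Pi_{g,n}$. We do not claim these three properties in the generality of Theorem~\ref{exist_th}.
\end{remark}

\noindent\textbf{Idea of the proofs.} Finitely many lc places at infinity define a multi-parameter degeneration of $U$. Blum and Liu \cite{BL} used degenerations of this kind to construct valuatively independent bases. We count integral valuations to show that, with enough places, every component of the special fiber is toric, as for the mirror families of \cite{GHK}. A convex function of the multidegree then gives a filtration of $\C[U]$, and we compactify by the method of \cite{Mo,FF}.

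For Theorem~\ref{compare_th}, we decompose $\cD(U)$ according to the centers of its points on $X$ and prove that each piece is a cone over its boundary. This rests on the following statement, in which the points of a dual complex are viewed as valuations $v$.

\begin{theorem}(Splitting)\label{split_th}
Let $(Z,D)$ be a dlt pair and $\pi\colon Z\to S$ a contraction with $K_Z+D\sim_{\Q,\pi}0$. Let $B$ be a $\Q$-Cartier divisor supported on $\fl D$. Suppose $B$ is numerically trivial over $S$ and $\Supp B$ dominates $S$. Then each of the halves $\{v(B)\geq0\}$ and $\{v(B)\leq 0\}$ of the dual complex of $(Z,D)$ is a PL cone over $\{v(B)=0\}$.
\end{theorem}

For instance, the dual complex of an affine log CY variety with a nonconstant unit is a PL suspension. The proof uses Koll\'ar's $\P^1$-links \cite{Ko}, and it follows \cite{dFKX,KX} in studying dual complexes through the minimal model program (MMP).

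\section{Compactifications obtained from lc places}\label{exist_sec}

Section~\ref{facts_sec} collects the birational geometry used throughout. In Sections~\ref{degen_sec} and~\ref{chart_sec}, we degenerate $U$ to a union of toric varieties. Section~\ref{filt_sec} turns the degeneration into a compactification.

\subsection{Basic facts about lc places}\label{facts_sec}

Varieties are quasi-projective over $\C$, divisors have rational coefficients, and our terminology is that of \cite{Ko}. A \textbf{contraction} is a projective surjective morphism of normal varieties with connected fibers.

An lc pair $(X,D)$ has a $\Q$-factorial dlt modification $(Z,D_Z)$, and we may require any finite set of divisors of log discrepancy zero to appear on $Z$. A \textbf{stratum} of $(Z,D_Z)$ is an irreducible component $V$ of an intersection of components of $\fl{D_Z}$. The pair has simple normal crossings at the generic point of $V$, and the monomial valuations there form an orthant $\sigma_V$. The union of these orthants is the \textbf{skeleton} $\Sk(X,D)$. Its nonzero elements are the \textbf{lc places}, their centers are the lc centers, and any PL cross-section is the dual complex. The skeleton and its PL structure are independent of $Z$, and are invariant under crepant birational maps of pairs that are projective over a common base; see \cite{dFKX,MMS}. If $B$ is a $\Q$-Cartier divisor supported on $\fl D$, then $v\mapsto v(B)$ is linear on each $\sigma_V$.

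Besides the existence theorems of \cite{BCHM}, we use three facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{adj} A stratum $V$ of a dlt pair is normal, and adjunction gives a dlt pair $(V,D_V)$ whose strata are the strata properly contained in $V$ \cite[Thms.~4.16, 4.19]{Ko}. Hence, near an interior point of $\sigma_V$, the skeleton is the product $\sigma_V\times\Sk(V,D_V)$.
\item\label{semi} An intersection of lc centers is a union of lc centers, and a union of lc centers is seminormal \cite[Thm.~9.1]{Fu}. Consequently, the scheme-theoretic intersection of two unions of lc centers is reduced.
\item\label{link} Let $(Z,D)$ be dlt, $\pi\colon Z\to S$ a contraction with $K_Z+D\sim_{\Q,\pi}0$, and $s\in S$ a point, not necessarily closed. Consider the strata that are minimal among those whose image contains $s$. They all have the same image, and any two are joined by a chain of $\P^1$-links \cite[Thm.~4.40]{Ko}. For consecutive members $V_1,V_2$ of such a chain there is a stratum $W$ (or $W=Z$) such that $V_1$ and $V_2$ are exactly the components of $\fl{D_W}$ dominating $\pi(W)$.
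\end{enumerate}

\subsection{Degeneration by finitely many places}\label{degen_sec}

Let $U$ be an affine log CY variety of dimension $d$ with maximal boundary. Fix a log CY compactification $(Y,D)$ and a rational $r$-pluricanonical form $\omega$ with divisor $-rD$. Write $R=\C[U]$ and $\Sk=\Sk(Y,D)$.

Log discrepancies are computed from the orders of $\omega$. Therefore, a normal projective compactification of $U$ whose boundary divisors all belong to $\Sk$ is log CY and has skeleton $\Sk$. Conversely, if $\omega'$ is the form of another log CY compactification, with the same $r$, then $\omega/\omega'$ has no poles on it and is constant. So $\Sk$ depends only on $U$.

Choose generators $f_1,\ldots,f_q$ of $R$ and set
$$
\|v\|=\max\{0,-v(f_1),\ldots,-v(f_q)\}.
$$
Since $U$ is klt, no lc place has a center on $U$, so $\|v\|>0$ on $\Sk-\{0\}$. The set $\Sk(\Z)$ of integer-valued elements consists of the lattice points of the orthants $\sigma_V$. As one of these has dimension $d$, there is $\kappa>0$ with
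\begin{equation}\label{count_e}
\kappa L^d\leq \#\{v\in\Sk(\Z)\colon \|v\|\leq L\}<\infty\qquad\forall\,L\geq1.
\end{equation}

Let $\{v_i=\ord_{D_i}\}_{i\in I}$ be a finite set of divisorial lc places that includes the components of $D$. For $a\in\Z^I$, define
$$
R_a=\{f\in R\colon v_i(f)\geq-a_i~~\forall\, i\},\qquad
\cC_I=\bigoplus_{a\in\Z^I}R_a\,t^a,\qquad
\cA_I=\cC_I/(t_i\colon i\in I).
$$
We omit $I$ when it is fixed, and we order $\Z^I$ coordinatewise.

\begin{lemma}\label{fg_lmm}
The algebra $\cC$ is finitely generated. There is an integral linear function $\ell$ on $\Z^I$ with positive coefficients such that $\ell(a)\geq0$ whenever $R_a\neq0$.
\end{lemma}

\begin{proof}
Let $f$ be a general linear combination of $1,f_1,\ldots,f_q$. On a log resolution of $(Y,D)$ and of this linear system, $\dv f$ is a general member of a free system minus an effective divisor whose support is the whole preimage of $D$. Hence $(Y,D+\ve\dv f)$ is klt for small $\ve>0$. By \cite[Cor.~1.4.3]{BCHM}, there is a $\Q$-factorial model $Y_I\to Y$ whose exceptional divisors are the $D_i$ not already on $Y$. The crepant boundary $\sum D_i+\ve\dv f$ on $Y_I$ is klt, big, and $\Q$-linearly equivalent to $-K_{Y_I}$. So $Y_I$ is of Fano type. Since $R_a=H^0(Y_I,\sum a_iD_i)$, finite generation follows from \cite[Cor.~1.3.2]{BCHM}. For $\ell(a)$, take the degree of $\sum a_iD_i$ with respect to an ample Cartier divisor.
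\end{proof}

The last assertion of the next lemma is a finite form of the valuative independence of \cite{BL}. We give the proof because we also need the degeneration.

\begin{lemma}\label{degen_lmm}
Let $\cX=\Spec\cC$ and $H_i=\{t_i=0\}$. The pair $(\cX,\sum H_i)$ is lc, and its lc places restrict on $\C(U)$ to elements of $\Sk$. The $t_i$ form a regular sequence, and $\cA$ is reduced of pure dimension $d$. Moreover, $R$ has a basis $\Theta$ with weights $a(\theta)\in\Z^I$ such that each $R_a$ is spanned by $\{\theta\colon a(\theta)\leq a\}$.
\end{lemma}

\begin{proof}
Put $w_i(\sum f_at^a)=\min_a (v_i(f_a)+a_i)$. The algebra $\cC$ is cut out of $R[t^{\pm1}]$ by the conditions $w_i\geq0$. So it is normal, $H_i$ is a prime divisor with valuation $w_i$, and $\cX-\bigcup H_i=U\times(\C^*)^I$.

The form $\Omega=\omega\otimes(\bigwedge_i dt_i/t_i)^{\otimes r}$ defines the product of $(Y,D)$ with the toric pair $(\P^1)^I$. This product is lc and projective. Its lc places are monomial in product coordinates, so they restrict to elements of $\Sk$. The valuation $w_i$ is one of them, with weights $(1,1)$ along $D_i\times\{t_i=0\}$. Thus $\Omega$ has divisor $-r\sum H_i$ on $\cX$, which proves the first assertion.

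Number the elements of $I$. Suppose the scheme $H_1\cap\cdots\cap H_k$ is a reduced union of lc centers of $(\cX,H_1+\cdots+H_k)$. None of its components lies in the Cartier divisor $H_{k+1}$, because adding $H_{k+1}$ keeps the pair lc. So $t_{k+1}$ is a nonzerodivisor on it, and \ref{semi} gives the same hypothesis for $k+1$. The final quotient $\cA$ is nonzero, as $R_{-e_i}=0$ for each standard basis vector $e_i$. This proves the second assertion.

Lift a homogeneous basis of $\cA$ to elements $\theta t^{a(\theta)}\in\cC$. By induction on $\ell(a)$, they generate $\cC$ over $\C[t]$. They are independent over $\C[t]$ because the $t_i$ form a regular sequence. The piece of weight $a$ now gives the last assertion.
\end{proof}

\subsection{Charts on the skeleton}\label{chart_sec}

Let $\Gamma$ be an irreducible component of $\Spec\cA$. The weights of the graded domain $\C[\Gamma]$ generate a lattice $M_\Gamma\subset\Z^I$ of rank at most $d$. By Lemma~\ref{degen_lmm}, the local ring of $\cX$ at the generic point of $\Gamma$ is regular with parameters $t_i$. For $c\in\R^I_{\geq0}$, let $w_{\Gamma,c}$ be the monomial valuation there with $w_{\Gamma,c}(t_i)=c_i$. Its restriction to $\C(U)$ is a point $v_{\Gamma,c}\in\Sk$, and $v_{\Gamma,e_i}=v_i$. By construction,
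\begin{equation}\label{chart_e}
-v_{\Gamma,c}(f)\leq\langle c,a\rangle\qquad\forall\,f\in R_a.
\end{equation}
Equality holds if $ft^a$ is nonzero on $\Gamma$. If all $c_i$ are positive, it holds only then.

\begin{lemma}\label{chart_lmm}
For each nonzero $f\in R$ there is a finite set $Q_f\subset M_\Gamma$ such that
$$
-v_{\Gamma,c}(f)=\max_{\mu\in Q_f}\langle c,\mu\rangle\qquad\forall\,c\in\R^I_{\geq0}.
$$
In particular, the value group of $v_{\Gamma,c}$ is $\langle c,M_\Gamma\rangle$.
\end{lemma}

\begin{proof}
Invert the homogeneous elements of $\cC$ that are nonzero on $\Gamma$. Since $\cA$ is reduced, each homogeneous element of the resulting ring either lies in the ideal $(t_i\colon i\in I)$ or is a unit with weight in $M_\Gamma$. Choose $a$ with $f\in R_a$. Applying this dichotomy repeatedly gives a $t$-adic expansion
$$
ft^a=\sum_{b\geq0}g_b\,t^b,
$$
where each $g_b$ is zero or a unit of weight $a-b\in M_\Gamma$. The value $w_{\Gamma,c}(ft^a)$ is the least $\langle c,b\rangle$ with $g_b\neq0$. Only the finitely many minimal such $b$ matter, and we let $Q_f$ consist of the corresponding $a-b$. The statement on value groups follows, using the equality case of \eqref{chart_e}.
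\end{proof}

\begin{proposition}\label{toric_prp}
The set $I$ can be chosen so that $M_\Gamma$ has rank $d$ for every component $\Gamma$ of $\Spec\cA_I$.
\end{proposition}

\begin{proof}
Let $I\subset I'$. Inverting the $t_j$ with $j\notin I$ turns $\cC_{I'}$ into a Laurent polynomial ring over $\cC_I$. A component $\Gamma'$ of $\Spec\cA_{I'}$ lies in a unique component of $\bigcap_{i\in I}H_i$, and the remaining $t_j$ do not vanish identically on that component. It is therefore the closure of $\Gamma\times(\C^*)^{I'-I}$ for a component $\Gamma$ of $\Spec\cA_I$, which we call the \textbf{parent} of $\Gamma'$. We have
\begin{equation}\label{parent_e}
v_{\Gamma',(c,0)}=v_{\Gamma,c}.
\end{equation}
Compare the value groups of the two sides for a vector $c$ with $\Q$-independent entries. This shows that the coordinate projection maps $M_{\Gamma'}$ onto $M_\Gamma$.

Let $I_1\subset I_2\subset\cdots$ exhaust the countably many divisors of log discrepancy zero. Suppose every $\Spec\cA_{I_k}$ has a component of rank less than $d$. The parent of such a component also has rank less than $d$. By K\"onig's lemma, there is an infinite sequence $\Gamma_k$ of them in which each is the parent of the next. After discarding finitely many terms, the rank is a constant $\rho<d$. The projections then identify all the $M_{\Gamma_k}$ with one lattice $M$.

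Let $N=\Hom(M,\Z)$, and let $K_k\subset N_\R$ be the image of $\R^{I_k}_{\geq0}$. These are increasing convex cones of dimension $\rho$; call their union $K$. By Lemma~\ref{chart_lmm}, $v_{\Gamma_k,c}$ depends only on the image of $c$ in $K_k$. With \eqref{parent_e}, we obtain a homogeneous map
$$
\Phi\colon K\longrightarrow\Sk.
$$
It is injective by the equality case of \eqref{chart_e}. Its image contains every $v_i$, and hence all of $\Sk(\Z)$. By Lemma~\ref{chart_lmm}, $\Phi(x)\in\Sk(\Z)$ if and only if $x\in N$, and the function $\|\Phi(x)\|$ is convex.

Thus $Q=\{x\in K\colon\|\Phi(x)\|\leq1\}$ is convex with nonempty interior, and the number in \eqref{count_e} equals $\#(LQ\cap N)$. If $Q$ were unbounded, it would contain a tube around a ray, and $LQ$ would contain infinitely many lattice points for large $L$. So $Q$ is bounded and the count is $O(L^\rho)$. This contradicts \eqref{count_e}.
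\end{proof}

\subsection{Filtration by a convex function (Proof of Theorem~\ref{exist_th})}\label{filt_sec}

The necessity of maximal boundary follows from Theorem~\ref{compare_th}, whose proof does not use Theorem~\ref{exist_th}. For sufficiency, take $I$ as in Proposition~\ref{toric_prp}. The torus $(\C^*)^I$ then has a dense orbit in every component of $\Spec\cA$. So there are finitely many orbit closures $O$. Each $\C[O]$ is a monoid algebra, and the orbit closures in $O$ correspond to the faces of its weight cone $\tau_O\subset\R^I$.

Let $\Sigma_0$ be the complete fan cut out by finitely many rational hyperplanes, including the coordinate ones, chosen so that each $\tau_O$ is a union of cones. Let $\Sigma$ be its barycentric subdivision. This fan is projective, so there is an integral PL function $h_0$ that is strictly convex with respect to $\Sigma$ and positive away from the origin. Add a large multiple of $\ell$ to $h_0$. The resulting function $h$ has slopes with positive entries, and $h(a)>0$ whenever $a\neq0$ and $R_a\neq0$. Define
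$$
\cF_k=\sum_{h(a)\leq k}R_a=\mathrm{span}\{\theta\in\Theta\colon h(a(\theta))\leq k\}.
$$
Since $h$ is subadditive, this is a multiplicative filtration of $R$, with $\cF_{-1}=0$ and $\cF_0=\C$.

As $h$ is strictly increasing in each coordinate, the image of $R_a$ in $\cF_{h(a)}/\cF_{h(a)-1}$ is the weight space $\cA_a$. Hence $\gr R=\bigoplus_a\cA_a$. The product of elements of weights $a$ and $a'$ is their product in $\cA$ if $a,a'$ lie in a common cone of $\Sigma$, and is zero otherwise. Powers of homogeneous elements are the same as in $\cA$, so $\gr R$ is reduced. It is finitely generated, being the sum of the finitely generated algebras $\cA_\tau=\bigoplus_{a\in\tau}\cA_a$ for $\tau\in\Sigma$.

It follows that the Rees algebra $\bigoplus_k\cF_ku^k$ is finitely generated. It is normal, because it is reduced modulo $u$ and normal after inverting $u$. Therefore
$$
X=\Proj\bigoplus_k\cF_ku^k
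$$
is a normal projective compactification of $U$ whose boundary $\partial X=\Proj\gr R$ supports an ample divisor.

\medskip\noindent\textbf{The boundary is toric.} The weights of the quotient of $\gr R$ by a $\Z^I$-homogeneous prime lie in a single cone $\tau\in\Sigma$. The algebra $\cA_\tau$ embeds in the product of the monoid algebras $\C[\Gamma]_\tau$, whose homogeneous primes correspond to faces. So these quotients are the rings
$$
\C[O]_\tau=\bigoplus_{a\in\tau}\C[O]_a,\qquad\text{where}\quad \mathrm{relint}\,\tau\subset\mathrm{relint}\,\tau_O.
$$
Different pairs $(O,\tau)$ give different primes. Indeed, if $O\neq O'$ occur with the same $\tau$, neither contains the other. Some homogeneous element then vanishes on $O'$ but not on $O$, and we can move its weight into $\tau$ by multiplying by a homogeneous element that is nonzero on $O$.

Thus the torus acts on $\partial X$ with finitely many orbits. The orbit closures are the toric varieties $\Proj\C[O]_\tau$ with $\tau\neq0$. Their poset is the face poset of a simplicial complex, namely the barycentric subdivision of the regular cell complex formed by the analogous pairs for $\Sigma_0$. Simplices meet in common faces, so Definition~\ref{toric_dfn}(1) holds.

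\medskip\noindent\textbf{The lc centers are the orbit closures.} Let $v\in\Sk$ be divisorial. Scale it so that $v\geq-k$ on $\cF_k$ for all $k$, with equality for some generator of the Rees algebra. Its center on $X$ is defined by the prime
$$
\mathfrak q_v=\bigoplus_k\{f\in\cF_k\colon v(f)>-k\}/\cF_{k-1}\subset\gr R.
$$
Apply Lemma~\ref{degen_lmm} to a set $I'\supset I$ containing the divisor of $v$. We get a basis $\Theta'$ of $R$ such that each $R_a$ with $a\in\Z^I$, each $\cF_k$, and each subspace $\{v>-k\}$ is spanned by a subset of $\Theta'$. The classes of the elements of $\Theta'$ form a $\Z^I$-homogeneous basis of $\gr R$, and a subset of them spans $\mathfrak q_v$. So $\mathfrak q_v$ is $\Z^I$-homogeneous, and the center of $v$ is an orbit closure.

Conversely, given $(O,\tau)$ with $\tau\neq0$, choose a component $\Gamma\supset O$. Let $c$ be the average of the slopes of $h$ on the maximal cones containing $\tau$. Then $c$ is rational with positive entries, and $\langle c,\cdot\rangle\leq h$ with equality exactly on $\tau$. Put $v=v_{\Gamma,c}$. By \eqref{chart_e}, a homogeneous element lies outside $\mathfrak q_v$ exactly when its weight is in $\tau$ and it is nonzero on $\Gamma$. So the center of $v$ is $\Proj\C[O]_\tau$.

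In particular, each component of $\partial X$ belongs to $\Sk$. Hence $(X,\partial X)$ is a log CY compactification, and it satisfies Definition~\ref{toric_dfn}(2).\qed

\section{Dual complexes obtained from moment polytopes}

After a lemma on level sets in Section~\ref{PL_sec}, we prove the splitting theorem in Section~\ref{split_sec}. In Section~\ref{cell_sec}, we apply it to the interior and to the boundary of each piece of the dual complex.

\subsection{Level sets of PL functions}\label{PL_sec}

A PL function $m$ on a polyhedron is \textbf{transverse} at a zero $p$ if a neighborhood of $p$ is PL homeomorphic to a product $Q\times[-1,1]$ in such a way that $m$ has the sign of the second coordinate. We call $m$ transverse if this holds at every zero. Suppose $m$ is linear on the simplices of a triangulation. If it is nonconstant on the open simplex containing $p$, then it can serve as a local coordinate, so it is transverse at $p$. Our functions take rational values at the vertices, so transversality of $m-c$ only needs to be checked for rational $c$.

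A \textbf{cone pair} is a pair $(Q,Q_0)$ that is PL homeomorphic to the pair formed by the cone over $Q_0$ and its base. The cone over the empty set is a point.

\begin{lemma}\label{PL_lmm}
Let $m$ be a PL function on a compact polyhedron, and write $P_c$ for the pair $(\{m\geq c\},\{m=c\})$. Suppose $\{m=a\}$ is locally collared in $\{m\geq a\}$ and $m-c$ is transverse for $a<c\leq b$. Then $P_a$ and $P_b$ are PL homeomorphic. Also, if $m$ attains its maximum at a single point, then $P_c$ is a cone pair for $c$ slightly below the maximum.
\end{lemma}

\begin{proof}
For $c\in[a,b]$ and small $\ve$, the set $m^{-1}[c,c+\ve]$ is a regular neighborhood of $\{m=c\}$ in $\{m\geq c\}$. A regular neighborhood of a locally collared subpolyhedron is a collar \cite[2.25 and 3.9]{RS}. The same applies to $m^{-1}[c-\ve,c]$ if $c>a$. Attaching a collar along a collared subpolyhedron does not change the PL type of a pair, so the type of $P_c$ is locally constant on $[a,b]$. In the last assertion, $\{m\geq c\}$ is a small star of the maximum.
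\end{proof}

\subsection{Splitting (Proof of Theorem~\ref{split_th})}\label{split_sec}

We argue by induction on dimension, together with the following local statement.

\begin{lemma}\label{local_lmm}
Let $(Z,D)$, $\pi$ and $B$ be as in Theorem~\ref{split_th}, except that $\Supp B$ need not dominate $S$. Assume that theorem in dimensions less than $\dim Z$. Realize the dual complex as a level set of a function that is linear on each $\sigma_V$ and positive away from the origin. Then $v\mapsto v(B)$ is transverse at each zero $p$ whose center on $S$ lies in $\pi(\Supp B)$.
\end{lemma}

\begin{proof}
Let $p$ lie in the interior of $\sigma_V$. If $V\subset\Supp B$, then $v(B)$ is nonconstant on the open simplex through $p$, and we are done. Otherwise, by \ref{adj}, a neighborhood of $p$ is the product of a cell with a neighborhood of the origin in $\Sk(V,D_V)$. On it, our function is the function defined by $B|_V$ on the second factor. The divisor $B|_V$ has support $V\cap\Supp B\subset\fl{D_V}$ and is numerically trivial over $\pi(V)$.

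We claim that this support dominates $\pi(V)$. Let $s$ be the generic point of $\pi(V)$, and consider a link $V_1,V_2\subset W$ as in \ref{link}. Suppose $V_1\not\subset\Supp B$. Over the generic point of $\pi(W)$, the numerically trivial divisor $B|_W$ is then a multiple of $V_2$, so it is zero. Thus $V_2\not\subset\Supp B$. On the other hand, some component of $B$ has $s$ in its image, so it contains one of the minimal strata of \ref{link}. Therefore all of these minimal strata lie in $\Supp B$. One of them lies in $V$, which proves the claim.

Now apply Theorem~\ref{split_th} to the Stein factorization of $V\to\pi(V)$. The dual complex of $(V,D_V)$ is the suspension of the zero set of $v(B|_V)$, with the two signs on the two sides. Taking cones gives the required product structure.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{split_th}.} By symmetry, it is enough to treat the half $\{v(B)\geq0\}$. After a small modification, $Z$ is $\Q$-factorial. Write $B=B_+-B_-$, with $B_\pm$ effective and without common components. On a general fiber $B$ is nonzero and numerically trivial, so $B_-$ dominates $S$. For small $\ve>0$, the pair $(Z,D-\ve B_-)$ is dlt, and its log canonical class $-\ve B_-$ is not pseudo-effective over $S$. By \cite{BCHM}, an MMP for this pair over $S$ ends with a Mori fiber space $Y\to S'$. We keep the letters $D,B,B_\pm$ for the pushforwards to $Y$.

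The log canonical class of $(Z,D)$ and the class of $B$ are trivial on every contracted ray. So the skeleton and the function $v(B)$ are unchanged. Both $B_-$ and $B_+$ are now ample over $S'$, and we choose a component $D_0$ of $B_+$ that is ample over $S'$. Since $(Y,D-\ve B_-)$ is dlt, the pair $(Y,D)$ is dlt away from $B_-$. This has two consequences.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item Every lc center of $(Y,D)$ lies in $\fl D$.
\item An lc place whose center lies in no component of $\fl D$ other than $D_0$ is a multiple of $\ord_{D_0}$.
\end{enumerate}

For a divisor $C$ on $Y$ supported on $\fl D$, let $\Lambda(C)$ be the PL type of the pair $(\{v(C)\geq0\},\{v(C)=0\})$ in a cross-section of the skeleton. It does not depend on the cross-section. Call $C$ \textbf{admissible} if either
\begin{itemize}[leftmargin=*]
\item every component of $\fl D$ has a nonzero coefficient in $C$, or
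\item $C$ is numerically trivial over $S'$ and its support dominates $S'$.
\end{itemize}
For admissible $C$, the function $v(C)$ is transverse. To see this, apply Lemma~\ref{local_lmm} to a dlt modification of $(Y,D)$. In the first case use the base $Y$ and $(a)$, and in the second case use the base $S'$.

Suppose $C-C'$ has a positive coefficient on every component of $\fl D$, and the segment from $C$ to $C'$ consists of admissible divisors. Lemma~\ref{PL_lmm}, applied to $v(C)$ on the cross-section $\{v(C-C')=1\}$, gives $\Lambda(C)=\Lambda(C')$. In particular, if $C$ has no zero coefficient, then $\Lambda(C)$ depends only on the signs of its coefficients. Indeed, any two divisors with the same signs strictly dominate a third with those signs.

Let $A=\fl D$, and let $A'$ be the sum of the components of $A$ that are not in $B_+$. As $Y\to S'$ has relative Picard number one and $A'$ contains $\Supp B_-$, there is $\lambda>0$ such that
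$$
B^*=\lambda D_0-A'
$$
is numerically trivial over $S'$. For small $\eta>0$, the divisors $B-cA$ and $B^*-cA$ are admissible whenever $|c|\leq\eta$. Moreover, $B-\eta A$ and $B^*+\eta A$ have the same signs: positive on $B_+$ and negative on $A'$. Therefore
$$
\Lambda(B)=\Lambda(B-\eta A)=\Lambda(B^*+\eta A)=\Lambda(B^*-\eta A).
$$
The last divisor is positive on $D_0$ and negative on all other components. The same is true of $D_0-cA$ for $0<c<1$. By $(b)$, the function $v(D_0)$ on $\{v(A)=1\}$ attains its maximum $1$ at a single point. So $\Lambda(B)=\Lambda(D_0-cA)$ is a cone pair, by Lemma~\ref{PL_lmm} with $c$ close to $1$.\qed

\subsection{Dual cells (Proof of Theorem~\ref{compare_th})}\label{cell_sec}

Let $(X,D)$ be a log CY compactification of $U$ with toric boundary, and let $H$ be an effective Cartier divisor with support $D$. Since $U$ is klt, so is $(X,D-\ve H)$ for small $\ve>0$, and we may take $\cD(U)=\{v(H)=1\}$. For a toric stratum $W$, define
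$$
F_W=\{v\in\cD(U)\colon \text{the center of $v$ on $X$ contains $W$}\},\qquad
\partial F_W=\bigcup_{W'\supsetneq W}F_{W'}.
$$
These are subcomplexes of the dual complex of any dlt modification. By Definition~\ref{toric_dfn}(2), the sets $F_W-\partial F_W$ partition $\cD(U)$.

\begin{proposition}\label{cone_prp}
Each $(F_W,\partial F_W)$ is a cone pair.
\end{proposition}

The proposition implies Theorem~\ref{compare_th}. Indeed, by descending induction on $\dim W$, coning extends the homeomorphisms already constructed on $\partial F_W$ to a PL homeomorphism from $F_W$ onto the order complex of the toric strata containing $W$. Together these identify $\cD(U)$ with the order complex of all toric strata, which is the barycentric subdivision of $P_D$.

Two lemmas prepare the proof of the proposition. Both use the following observation. If $E$ is effective and $-E$ is nef over the base of a contraction, then every fiber meeting $\Supp E$ is contained in it. The first lemma provides the vertex of the cone. It is the construction of a Koll\'ar component from \cite[Lemma~1]{Xu}, carried out among the lc places of $(X,D)$.

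\begin{lemma}\label{vertex_lmm}
Suppose $W$ has codimension at least two in $X$. Over a small affine neighborhood $X^\circ$ of the generic point of $W$, there is a birational contraction $X_0\to X^\circ$ with a single exceptional divisor $E_0$ such that:
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item $E_0$ is $\Q$-Cartier, is an lc place of $(X,D)$, and is the whole preimage of $W$;
\item every lc place of $(X^\circ,D)$ that is not a multiple of $\ord_{E_0}$ has its center on $X_0$ in the strict transform of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution $\varrho$ of $(X^\circ,D)$ and of the ideal of $W$, with an effective exceptional divisor $J'$ such that $-J'$ is ample. Let the $E_i$ be the exceptional divisors and the strict transforms of the components of $D$. Shrink $X^\circ$ so that every $\varrho(E_i)$ contains $W\cap X^\circ$. The ideal of $W$ pulls back to $\mathcal O(-J)$, where $J=\sum j_iE_i$ and $-J$ is free. Let $\alpha_i\geq0$ be the log discrepancy of $E_i$ for $(X,D)$, and let $h_i=\ord_{E_i}H$. Then $\alpha_i+\ve h_i>0$ for all $i$.

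Since $W$ is an lc center, some $i$ has $j_i>0$ and $\alpha_i=0$. So for small $\ve$, the minimum of $(\alpha_i+\ve h_i)/j_i$ over $j_i>0$ is attained only where $\alpha_i=0$. Add to $J$ a small multiple of a generic exceptional divisor close to $J'$. Then $-J$ is ample, and the minimum $\gamma$ is attained at a single index, say $0$, with $\alpha_0=0$ and $E_0$ mapping onto $W\cap X^\circ$. For a general effective $M\sim_\Q-J$ with small coefficients, the pair
$$
(X^\circ,\Delta),\qquad \Delta=D-\ve H+\gamma\varrho_*M,
$$
is lc, and $E_0$ is its only divisor of log discrepancy zero.

Apply \cite[Cor.~1.4.3]{BCHM} with a slightly smaller $\gamma$ to extract $E_0$ alone, and let $X_0$ be the ample model of $-E_0$ over $X^\circ$. This gives (1). Away from the strict transform of $D$, the crepant pullback of $D$ to $X_0$ is $E_0$, which is at most the crepant pullback of $\Delta$. This gives (2).
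\end{proof}

The second lemma is where the toric structure enters.

\begin{lemma}\label{collar_lmm}
The subcomplex $\partial F_W$ is locally collared in $F_W$.
\end{lemma}

\begin{proof}
Let $p\in\partial F_W$ have center $W'\supsetneq W$, and let $\partial W'$ be the complement of the open orbit of $W'$. The local structure of the pair is constant along open simplices, so we may assume $p$ is divisorial.

\smallskip\noindent\emph{Step 1: a model on which the characters are units.} Choose a $\Q$-factorial dlt modification on which every component of $\partial W'$ is the image of a boundary divisor. Let $E$ be the sum of the boundary divisors mapping into $\partial W'$. Since $(X,D-\ve H)$ is klt, we can run a $(-E)$-MMP over $X$ to make $-E$ nef. The pullback of $E$ to a common resolution only increases during this MMP, so the image of $E$ is still $\partial W'$. Hence $\Supp E$ is now the whole preimage of $\partial W'$.

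Pass to a further dlt modification on which $p$ is a divisor $V$. The pair $(V,D_V)$ is projective and dlt with $K_V+D_V\sim_\Q0$. It maps onto the normalization of $W'$, a toric variety whose fan lies in some $N_\R$. The characters pull back to units on $V-\fl{D_V}$, and their values define a PL map
$$
\phi\colon\Sk(V,D_V)\longrightarrow N_\R.
$$
By \ref{adj}, $\Sk(V,D_V)$ is the germ of $\cD(U)$ at $p$. The center on $X$ of a point $w$ of this germ is a toric stratum, namely the one whose cone contains $\phi(w)$ in its relative interior. Let $\tau\neq0$ be the cone of $W$. Then the germ of $(F_W,\partial F_W)$ at $p$ is $(\phi^{-1}(\tau),\phi^{-1}(\partial\tau))$.

\smallskip\noindent\emph{Step 2: changing the toric variety.} Let $T$ be any projective toric variety with lattice $N$. We claim that $V\dashrightarrow T$ becomes a morphism on some dlt modification of $(V,D_V)$. We may assume $V$ is $\Q$-factorial. It suffices to show that each exceptional divisor $w$ of the normalized graph is an lc place.

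Let $x\in V$ be the generic point of the center of $w$. Let $z_1,\ldots,z_k$ be local equations of Cartier multiples of the components of $\fl{D_V}$ through $x$; here $1\leq k\leq\mathrm{codim}\,x$. Every character has a power equal to a unit at $x$ times a Laurent monomial in the $z_i$. So the residue field of $w$ is algebraic over the field generated by $\C(x)$ and the residues of the monomials of value zero. These monomials form a lattice of rank $k-1$, while the residue field has transcendence degree $\dim V-1$. Therefore $\mathrm{codim}\,x=k$, and a basis of the lattice has residues algebraically independent over $\C(x)$. Thus $x$ is the generic point of a stratum and $w$ is monomial, as claimed.

\smallskip\noindent\emph{Step 3: splitting.} Write $N=\Z e\oplus N'\oplus N''$, where $e$ is in the relative interior of $\tau$ and $\R e\oplus N'_\R$ is the span of $\tau$. Then
$$
\tau=\{(s,y,0)\colon s\geq\psi(y)\}
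$$
for a rational convex PL function $\psi$ on $N'_\R$. Choose projective toric varieties $T'$ and $T''$ with lattices $N'$ and $N''$ such that $\psi$ is the function of a toric $\Q$-Cartier divisor $B'$ on $T'$. By Step 2, we may assume $V$ maps to $\P^1\times T'\times T''$, necessarily onto.

Let $S$ be the product of $T'$ with the open torus of $T''$, and let $V^\circ\subset V$ be its preimage. The skeleton of $(V^\circ,D_V)$ is the preimage under $\phi$ of the span of $\tau$. Let $\chi$ be the character given by the coordinate $s$, and let $B$ be $\dv\chi$ minus the pullback of $B'$. This divisor is supported on $\fl{D_V}$ and is numerically trivial over $S$. Its support dominates $S$, because $\chi$ is transcendental over $\C(S)$. Finally, $w(B)=s-\psi(y)$ when $\phi(w)=(s,y,0)$. Theorem~\ref{split_th}, applied to the Stein factorization of $V^\circ\to S$, now gives
\[
\phi^{-1}(\tau)\cong\phi^{-1}(\partial\tau)\times[0,\infty).\qedhere
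\]
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{cone_prp}.} If $W$ is a component of $D$, then $F_W$ is a point and $\partial F_W$ is empty. Otherwise, take $X_0\to X^\circ$ as in Lemma~\ref{vertex_lmm}, with $X^\circ$ missing all toric strata that do not contain $W$. Then $F_W$ is the dual complex of $(X^\circ,D)$. Write the pullback of $H$ as $h_0E_0+H_0$, where $H_0$ is its strict transform, and consider
$$
m\colon F_W\longrightarrow[0,1],\qquad m(v)=h_0\,v(E_0).
$$
By Lemma~\ref{vertex_lmm}, $m^{-1}(0)=\partial F_W$ and $m^{-1}(1)$ is a single point. For $0<c<1$, the function $m-c$ is defined by the divisor $(1-c)h_0E_0-cH_0$, whose support contains every lc center on $X_0$. It is therefore transverse by Lemma~\ref{local_lmm}, applied to a dlt modification over the base $X_0$. Lemmas~\ref{collar_lmm} and~\ref{PL_lmm} show that $(F_W,\partial F_W)$ is a cone pair. This also completes the proofs of Theorems~\ref{compare_th} and~\ref{exist_th}.\qed

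\section{Character varieties}\label{char_sec}

\subsection{Closed surfaces (Proof of Theorem~\ref{closed_th})}

A twisted character variety of $\SL(N,\C)$ or $\GL(N,\C)$ is defined by setting the product of commutators equal to a scalar $N$-th root of unity. Huang and Su prove that it has a projective dlt compactification with trivial log canonical class, whose dual complex is a PL sphere of dimension $\dim U-1$ \cite[Thm.~1.2]{HS2}. For the normalized components with general $G$, they likewise identify the dual complex of a log CY model with a PL sphere of dimension $\dim U-1$ \cite[Sec.~2.9 and App.~C]{HS1}. In both cases $U$ has maximal boundary, and Theorems~\ref{exist_th} and~\ref{compare_th} apply.\qed

\subsection{Punctured surfaces (Proofs of Theorems~\ref{punct_th} and~\ref{tri_th})}

Let $s_1,\ldots,s_n$ be the semisimple parts of the chosen classes. We call them \textbf{generic} if they are compatible and intrinsically generic in the sense of \cite{Su}. This means that $s_1\cdots s_n\in[G,G]$, and that no choice of conjugates of the $s_i$ in a proper parabolic subgroup $Q$ has product in $[Q,Q]$.

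\medskip\noindent\textbf{Proof of Theorem~\ref{punct_th}.} By \cite[Thm.~A]{Su}, $U$ has a projective lc compactification $(X,D)$ with $K_X+D\sim0$ and $X$ of Fano type. In particular, $U$ is klt. By \cite[Thms.~A and B]{HS1}, $\cD(U)$ is homeomorphic to the link of a graded affine cone of complex dimension $d/2$, namely the Stein factor of the Hitchin map. This link is homotopy equivalent to a finite quotient of $S^{d-1}$. So $U$ has maximal boundary, and Theorems~\ref{exist_th} and~\ref{compare_th} give the first assertions.

By \cite[Thm.~D]{HS1}, there are generic classes for $G=\mathrm{Sp}(4a+2,\C)/\{\pm1\}$ on $\Sigma_{0,3}$ and a component $U$ with $\cD(U)$ PL homeomorphic to $\R\P^{4a-1}$. Theorem~\ref{compare_th} gives the last assertion.\qed

\medskip
To apply Theorem~\ref{compare_th} to the known compactifications, we must identify their lc centers.

\begin{lemma}\label{auto_lmm}
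Let $(X,D)$ be a log CY compactification satisfying Definition~\ref{toric_dfn}(1). Suppose the components of $D$ are normal, and every toric prime divisor of a component lies in a second component. Then Definition~\ref{toric_dfn}(2) holds.
\end{lemma}

\begin{proof}
Let $E$ be a component. Adjunction gives an lc pair $(E,D_E)$ with $K_E+D_E\sim_\Q0$. Apply \ref{link} to a dlt modification of $(X,D)$, over $X$. It shows that the lc centers of $(X,D)$ properly contained in $E$ are the images of the strata of the strict transform of $E$. These are the lc centers of $(E,D_E)$. By \ref{semi}, they include all toric prime divisors, so $D_E\geq\partial E$. Since $K_E+\partial E\sim0$ and $E$ is projective, $D_E=\partial E$. The lc centers of this toric pair are the proper orbit closures.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tri_th}.} Generic fibers have canonical singularities by \cite[Thm.~C]{Su}. For a normal fiber, the compactification attached to an ideal triangulation is lc with $K_X+D\sim0$. This is proved in \cite{AB} for the construction of \cite{FF}, and in \cite[Thm.~D]{Su} for general $G$. In both constructions, $D$ supports an ample divisor and is a union of orbit closures in a normal toric variety, and $P_D$ is a sphere. In particular, each cell of codimension one lies in two maximal cells. Lemma~\ref{auto_lmm} shows that the boundary is toric in our sense, so $\cD(U)$ is PL homeomorphic to $P_D$ by Theorem~\ref{compare_th}. Finally, \cite[Thm.~D(ii)]{Su} identifies the cone over Su's complex, cone by cone, with a complete fan. That complex is therefore a PL sphere.\qed

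\begin{example}\label{nontoroidal_ex}
Let $U$ be the fourfold of Theorem~\ref{punct_th} with $\cD(U)\cong\R\P^3$. Then $U\times\C^*$ is an affine log CY variety with maximal boundary, and its dual complex is the suspension of $\R\P^3$. It has log CY compactifications with toric boundary by Theorem~\ref{exist_th}. By Theorem~\ref{compare_th}, the moment polytope complex of each of them has two vertices with link $\R\P^3$. At a vertex where the pair is toroidal, the link is the boundary of a convex polytope. So none of these compactifications is toroidal.
\end{example}

\begin{thebibliography}{BCHM}

\bibitem[AB]{AB} H.~Arg\"uz and P.~Bousseau, \emph{Log Calabi--Yau compactifications of $SL(2,\C)$ character varieties}, arXiv:2608.10918.

\bibitem[AFF]{AFF} A.~Ayilliath-Kutteri, M.~Farajzadeh-Tehrani, and C.~Frohman, \emph{The geometric P=W conjecture and Thurston's compactification}, preprint, 2025.

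\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BL]{BL} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[dFKX]{dFKX} T.~de Fernex, J.~Koll\'ar, and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

\bibitem[FF]{FF} M.~Farajzadeh-Tehrani and C.~Frohman, \emph{On compactifications of the $\SL(2,\C)$ character varieties of punctured surfaces}, arXiv preprint, May 2023.

\bibitem[Fu]{Fu} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. RIMS 47 (2011).

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

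\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006).

\bibitem[HS1]{HS1} P.~Huang and T.~Su, \emph{The geometric P=W conjecture for reductive groups}, arXiv:2612.20976.

\bibitem[HS2]{HS2} P.~Huang and T.~Su, \emph{Trace coordinates at infinity and the geometric P=W conjecture}, arXiv:2612.26816.

\bibitem[KNPS]{KNPS} L.~Katzarkov, A.~Noll, P.~Pandit, and C.~Simpson, \emph{Harmonic maps to buildings and singular perturbation theory}, Comm. Math. Phys. 336 (2015).

\bibitem[Kim]{Kim} S.~Y.~Kim, \emph{Compactification of $\SL(3,\C)$-character varieties of surfaces via skein algebras}, arXiv:2608.30217.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KX]{KX} J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).

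\bibitem[MMS]{MMS} M.~Mauri, E.~Mazzon, and M.~Stevenson, \emph{On the geometric P=W conjecture}, Selecta Math. 28 (2022).

\bibitem[Mo]{Mo} P.~Mondal, \emph{Projective completions of affine varieties via degree-like functions}, Asian J. Math. 18 (2014).

\bibitem[RS]{RS} C.~Rourke and B.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Su]{Su} T.~Su, \emph{Log Calabi--Yau compactifications of relative character varieties}, arXiv:2611.39056.

\bibitem[Xu]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. 150 (2014).

\end{thebibliography}
\end{document}
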